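# Limit laws for labelled and unlabelled graphs with constant or growing maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koponen proved a first-order limit law for labelled graphs of maximum degree at most a constant $R$. She proved the unlabelled law for $R\le1$ and $R\ge5$, leaving $R=2,3,4$ open. We settle these cases and extend the theorem to growing $R$. For $R=\lfloor n^\beta\rfloor$ with $0<\beta<1$, the limit law holds, in the labelled and in the unlabelled model, if and only if $\beta$ is irrational. For constant $R$, it extends to monadic second-order logic if and only if $R\le2$. We also show that the two models are at total variation distance $O(1/n)$, uniformly for all $R\ge3$.

## 1. Introduction

Let $\mathcal G_{n,R}$ be the set of graphs on $[n]$ with maximum degree at most $R$. Let $G_{n,R}$ be a uniformly random member of this set, and $U_{n,R}$ a uniformly random isomorphism class of its members. A sequence of random graphs satisfies the *limit law* for a logic if the probability of every sentence converges as $n\to\infty$. It satisfies the *zero-one law* if all the limits are 0 or 1. We write FO and MSO for first-order and monadic second-order logic.

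### Previous results

The best previous result for these models that I know of is the following.

**Theorem K** (Koponen [9]). *Fix $R$.*

1. *$G_{n,R}$ satisfies the FO limit law.*
2. *If $R\le1$ or $R\ge5$, then so does $U_{n,R}$, with the same limits.*
3. *For $R\ge2$, the number of vertices of degree $R-2$ in $G_{n,R}$ is asymptotically Poisson with mean $R-1$.*

The unlabelled cases $R=2,3,4$ are explicitly left open in [9].

Several related models have been studied.

- For the binomial random graph with edge probability $n^{-\alpha}$, $0<\alpha<1$, Shelah and Spencer [15] proved the zero-one law for irrational $\alpha$ and non-convergence for rational $\alpha$.
- Haber and Krivelevich [7] proved the analogous results for labelled regular graphs of degree $n^\beta$, and a zero-one law for linear degree.
- The limit law for sparse prescribed degree sequences is due to Lynch [13], with corrections by Larrauri and Perarnau [10]. The corrected version excludes degrees of vanishing frequency, which do occur in $G_{n,R}$.
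- Bollobás [1] and McKay and Wormald [14] compared labelled and unlabelled counts for regular graphs and for suitable sparse degree sequences. See [8, 3] for later results on asymmetry of labelled graphs. Asymmetry with high probability does not by itself transfer a limit law to the unlabelled model.

### New results

**Theorem 1.** *Uniformly for $3\le R\le n$, we have $\mathbb E|\mathrm{Aut}(G_{n,R})|=1+O(1/n)$. Consequently, uniformly over these $R$ and all isomorphism-invariant properties $\mathcal P$,*
$$\mathbb P(U_{n,R}\in\mathcal P)=\mathbb P(G_{n,R}\in\mathcal P)+O(1/n).$$

**Theorem 2** (constant $R$). *Fix $R\ge0$.*

1. *$U_{n,R}$ satisfies the FO limit law. Its limits all agree with those of $G_{n,R}$ if and only if $R\ne2$.*
2. *In either model, the MSO limit law holds if and only if $R\le2$. For $R\le 2$, the graph $U_{n,R}$ satisfies the MSO zero-one law. For $R\ge3$, convergence fails for an existential MSO sentence.*

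**Theorem 3** (growing $R$). *Let $R=R(n)\le n$ satisfy $R\to\infty$ and $\log R/\log n\to\beta$.*

1. *If $\beta\in\{0,1\}$ or $\beta$ is irrational, then $G_{n,R}$ and $U_{n,R}$ satisfy the FO zero-one law. Their almost sure theories coincide and depend only on $\beta$.*
2. *If $\beta\in(0,1)$ is rational and $R=\Theta(n^\beta)$, then there is an FO sentence whose probability has lower limit 0 and upper limit 1 in both models.*

We make no claim for rational $\beta\in(0,1)$ when $R$ is not of order $n^\beta$.

The cases $R\le2$ are applications of Compton's component method [4]. The other proofs use switchings, in the tradition of McKay and Wormald, together with the fact that $\mathcal G_{n,R}$ is closed under deleting edges. They need no asymptotic enumeration formula.

**Notation.** Write $G=G_{n,R}$, $U=U_{n,R}$, $\mathcal G=\mathcal G_{n,R}$, $g_m=|\mathcal G_{m,R}|$ and
$$p=R/n.$$
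Graphs on $[n]$ are identified with their edge sets, and $N(u)$ is the neighbourhood of $u$. "Whp" means with probability tending to 1. We use the elementary bound
$$\sum_{j\le J}\binom Nj\le t^{-J}(1+t)^N\le t^{-J}e^{tN}\qquad(0<t\le1).\tag{1}$$
We also use the method of moments [2, Theorem 1.23]: if the joint factorial moments of finitely many counts converge to those of independent Poisson variables, then so does their joint distribution.

## 2. Two switching lemmas

**Lemma 4.** *There is an absolute constant $C_0$ such that, for $1\le R\le n$ and every vector $x\in\mathbb Z_{\ge0}^n$ with coordinate sum $|x|$,*
$$\mathbb P\big(\deg_G(v)\le R-x_v\text{ for all }v\big)\le(C_0p)^{\lfloor|x|/2\rfloor}.$$

*Proof.* Take $C_0=(9e^2)^4$. We may assume that all $x_v\le R$ and that $C_0p\le1$, so $p\le1/100$. Let $\mathcal D(x)$ be the set of graphs in the event.

*Case 1: $|x|\le Rn/4$.* We may assume $|x|\ge2$. Obtain $x'\ge0$ from $x$ by subtracting 1 at each of two coordinates $u,v$, possibly equal. By induction it suffices to show that $|\mathcal D(x)|\le8p|\mathcal D(x')|$. Call a vertex $w$ *slack* if $\deg(w)<R-x_w$.

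Suppose a graph in $\mathcal D(x)$ has at least $n/4$ slack vertices. Join $u$ to a slack non-neighbour $w\ne u$. There are at least $n/4-R-1\ge n/5$ choices. The result lies in $\mathcal D(x')$, and each result arises in at most $R$ ways. So there are at most $5p|\mathcal D(x')|$ such graphs.

Any other graph in $\mathcal D(x)$ has degree sum at least $3Rn/4-|x|\ge Rn/2$. It therefore has at least $Rn/2-8R^2\ge Rn/3$ ordered edges $(a,b)$ avoiding $\{u,v\}\cup N(u)\cup N(v)$. Replace $ab$ by $ua$ and $vb$. The result lies in $\mathcal D(x')$, and each result arises in at most $R^2$ ways. So there are at most $3p|\mathcal D(x')|$ such graphs.

*Case 2: $|x|>Rn/4$.* A graph in $\mathcal D(x)$ has at most $(Rn-|x|)/2$ edges. By (1),
$$|\mathcal D(x)|\le p^{-(Rn-|x|)/2}e^{Rn/2}.$$
To bound $g_n$ from below, take $R+1$ disjoint sets of size $m=\lfloor n/(R+1)\rfloor\ge1/(3p)$ and put a perfect matching between every two of them. Since $m(R+1)\ge n-R$ and $p^p\ge1/e$,
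$$g_n\ge(m/e)^{mR(R+1)/2}\ge(9p)^{-R(n-R)/2}\ge(9ep)^{-Rn/2}.$$
Hence $|\mathcal D(x)|/g_n\le p^{|x|/2}(9e^2)^{Rn/2}\le(C_0p)^{|x|/2}$. ∎

For a set $F$ of pairs, deleting $F$ is injective on the graphs that contain $F$. Lemma 4 with $x_v=\deg_F(v)$ therefore gives
$$\mathbb P(F\subseteq G)\le(C_0p)^{|F|}.\tag{2}$$
Let $E_S(G)$ be the set of edges meeting a vertex set $S$. Suppose that all pairs in $F$ meet $S$, and that exactly $b$ of them have an end outside $S$. The same injection, with $x_v=R$ on $S$ and $x_v=\deg_F(v)$ elsewhere, gives
$$\mathbb P(E_S(G)=F)\le(C_0p)^{\lfloor(R|S|+b)/2\rfloor}.\tag{3}$$

The second lemma plants a prescribed pattern in an arbitrary family of graphs, however small. For $\mathcal A\subseteq\mathcal G$, let $\mathcal A^{[L]}$ be the set of graphs in $\mathcal G$ that differ from some member of $\mathcal A$ in at most $L$ pairs.

**Lemma 5.** *Let $T\subseteq[n]$ with $|T|\le R/2$. Let $F,F'$ be disjoint sets of pairs inside $T$, and let $L\ge4|F|+|F'|$. For every $\mathcal A\subseteq\mathcal G$,*
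$$\mathbb P\big(G\in\mathcal A^{[L]},\ F\subseteq G,\ F'\cap G=\emptyset\big)\ge(p/60)^{|F|}\,2^{-|F'|}\,\mathbb P(G\in\mathcal A).$$

*Proof.* We treat the pairs one at a time, each time replacing the current family by a new one and changing no other pair inside $T$. Deleting a pair from every member shrinks a family by a factor of at most 2.

To insert $uv$, split the family into five classes. One consists of the graphs that already contain $uv$. The others are classified by which of $u,v$ have degree $R$. Keep the largest class and proceed as follows.

- If $uv$ is present, do nothing. If it is absent and neither end has degree $R$, add it. Both maps are injective.
- If only $u$ has degree $R$, choose $a\in N(u)\setminus T$ and replace $ua$ by $uv$. There are at least $R/2$ choices, and each result arises in at most $n$ ways. The case of $v$ is symmetric.
- If both have degree $R$, choose $a\in N(u)\setminus T$ and $b\in N(v)\setminus T$. Delete $ua$ and $vb$, and add $uv$. Also add $ab$ if $a\ne b$ and $ab$ is absent. There are at least $R^2/4$ choices. Either $a=b$ or $ab$ is an edge of the result, so each result arises in at most $n+2Rn\le3Rn$ ways.

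In every case at most four pairs change and the results lie in $\mathcal G$. The new family is at least $p/60$ times as large as the old one. ∎

## 3. Proof of Theorem 1

We bound $\sum_{\sigma\ne\mathrm{id}}\mathbb P(\sigma\in\mathrm{Aut}\,G)$ by counting orbits of pairs, as in [1, 14]. Let $S$ be the set of points moved by $\sigma$, and let $s=|S|\ge2$. All constants in this section are absolute, and $n$ is large.

### The range $3\le R\le\sqrt n$

Let $\sigma$ have $c\le s/2$ nontrivial cycles. Its orbits on pairs meeting $S$ are of three kinds.

- An *outer* orbit joins a fixed point to a nontrivial cycle. There are at most $cn$ outer orbits, each of size at least 2.
- A *diametral* orbit consists of the antipodal pairs of an even cycle. There are at most $c$ of these.
- All other orbits are *inner*. There are at most $s^2$ of these.

Choose one representative vertex from each nontrivial cycle. Every inner orbit contributes at least 2 to the degree sum of the representatives. Hence a $\sigma$-invariant member of $\mathcal G$ contains at most $Rc/2$ inner orbits.

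Put $y=\max(1,s/R)$. By (1) with $t=1/y$, the inner orbits can be chosen in at most $y^{Rc/2}e^{Rs}$ ways. Each outer orbit that is used contributes a further factor of at most $C_0p<1$ in (3). Summing (3) over the possible invariant sets $F$ gives
$$\mathbb P(\sigma\in\mathrm{Aut}\,G)\le(C_0p)^{\lfloor Rs/2\rfloor}(1+C_0p)^{cn}\,2^c\,y^{Rc/2}e^{Rs}\le C_1^{Rs}p^{\lfloor Rs/2\rfloor}y^{Rc/2}.$$

A permutation with parameters $s,c$ can be written in at least $c!$ ways as a list of $s$ points cut into $c$ blocks. Since $s^c/c!\le e^s$ and $y\le s$, the number of such permutations is at most
$$n^s2^s/c!\le(2e)^sn^sy^{-c}=(2eR)^sp^{-s}y^{-c}.$$
Put $k=(R-2)s\ge2$, so that $Rs\le3k$. Summing over $c\le s/2$, the permutations that move $s$ points contribute at most
$$C_2^k\,p^{\lfloor k/2\rfloor}y^{k/4}.\tag{4}$$

If $k<12$, then $R$, $s$ and $y$ are bounded, and (4) is $O(1/n)$. In general $y\le1/p$ and $1/n\le p\le n^{-1/2}$, so (4) is at most $n^{1/2}(C_2n^{-1/8})^k$. The sum of this bound over $k\ge12$ is $O(1/n)$.

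### The range $R>\sqrt n$

Put $d=\lceil n^{1/3}\rceil$, and let $n/2\le m<n$. At most $n^{dn}$ graphs on $[m]$ have maximum degree below $d$. On the other hand $g_m\ge2^{\Omega(n^{3/2})}$, by counting subgraphs of a disjoint union of cliques of order $\lfloor\sqrt n\rfloor$. So at least half the graphs in $\mathcal G_{m,R}$ have a vertex $u$ of degree at least $d$.

In such a graph, move any subset of the edges at $u$ to a new vertex $m+1$. The result and $u$ determine the original graph and the subset. Thus $ng_{m+1}\ge2^{d-1}g_m$. Since $g_m$ is nondecreasing in $m$,
$$g_{n-s}/g_n\le(2n2^{-d})^{\lfloor s/2\rfloor}\le2^{-ds/4}.$$
With $M=\lceil10s\ln n\rceil$, it follows that
$$\mathbb P(|E_S(G)|\le M+s)\le n^{2(M+s)}g_{n-s}/g_n\le n^{-3s}.$$

Now consider a $\sigma$-invariant graph in $\mathcal G$ with more than $M+s$ edges meeting $S$. At most $s/2$ of these edges are fixed by $\sigma$, so at least $M$ lie in orbits $O$ with $|O|\ge2$. Replace each such orbit by an arbitrary nonempty subset of it. This produces $\prod_O(2^{|O|}-1)\ge2^{M/2}$ members of $\mathcal G$. Each of them determines the original graph, as its closure under $\sigma$. So these invariant graphs have total probability at most $2^{-M/2}\le n^{-3s}$.

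At most $n^s$ permutations move $s$ points, so the whole sum is at most $\sum_{s\ge2}2n^{-2s}=O(n^{-4})$.

### Transfer

An isomorphism class $[H]$ has $n!/|\mathrm{Aut}\,H|$ labelled members. Hence
$$\mathbb P(U\in\mathcal P)=\frac{\mathbb E\big[|\mathrm{Aut}\,G|\,\mathbf 1_{G\in\mathcal P}\big]}{\mathbb E|\mathrm{Aut}\,G|}.$$
The second assertion of the theorem follows from the first and from $|\mathrm{Aut}\,G|\ge1$. ∎

## 4. Proof of Theorem 2

For $R\ge3$, part 1 follows from Theorem 1 and Theorem K(1). It remains to treat $R\le2$, and to disprove the MSO law for $R\ge3$.

### The cases $R\le2$

Fix a quantifier rank. The *type* of a graph is the set of MSO sentences of at most that rank which it satisfies. There are finitely many types. We use two standard facts; see [4] and [12, Chapter 7].

- There is a $t$ such that the type of a graph is determined by its numbers of components of each type, truncated at $t$.
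- The types of the $m$-vertex path and of the $m$-cycle are eventually periodic in $m$. This follows from Büchi's theorem, since both graphs are definable in a linear order of length $m$.

If each fixed possible component whp occurs at least $t$ times, the first fact gives an MSO zero-one law. The almost sure theory then depends only on $R$.

**$R\le1$.** The case $R=0$ is trivial. For $R=1$, the number of edges of $U$ is uniform on $\{0,\dots,\lfloor n/2\rfloor\}$. There are $a_{j,m}=n!/(j!\,m!\,2^m)$ labelled graphs with $j$ isolated vertices and $m$ edges, and $a_{j,m}/a_{j+2,m-1}=(j+1)(j+2)/(2m)$. So in both models $j$ and $m$ tend to infinity in probability, as required.

**$R=2$, unlabelled.** Let $\pi(m)$ be the number of partitions of $m$, and $\pi'(m)$ the number with all parts at least 3. The number of unlabelled graphs is $u_n=\sum_m\pi(m)\pi'(n-m)$, where $m$ is the total order of the path components.

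By the Hardy–Ramanujan formula, $\pi(m-1)/\pi(m)\to1$. So for fixed $m$,
$$\pi'(n-m)\le\pi(n-m)-\pi(n-m-1)=o(\pi(n))=o(u_n).$$
Thus $m\to\infty$ in probability. Given $m$, an isolated vertex exists with probability $\pi(m-1)/\pi(m)$. Hence $u_{n-1}/u_n$, which is the probability that $U$ has an isolated vertex, tends to 1.

A given component of order $h$ occurs at least $t$ times with probability $u_{n-th}/u_n\to1$. This proves the MSO zero-one law.

**$R=2$, labelled.** Let $h_n$ count the graphs with no isolated vertex. Theorem K(3), applied to zero and to one isolated vertex, gives $h_n\sim g_n/e$ and $nh_{n-1}\sim g_n/e$. In particular, the labelled and unlabelled limits differ. It also follows that $ng_{n-1}/g_n\to1$.

Let $Z_H$ count the components isomorphic to a path or cycle $H$. For finitely many $H$, and with $m=\sum_Hj_H|V(H)|$, the factorial moments satisfy
$$\mathbb E\prod_H(Z_H)_{j_H}=\frac{(n)_m\,g_{n-m}}{g_n}\prod_H|\mathrm{Aut}\,H|^{-j_H}\longrightarrow\prod_H|\mathrm{Aut}\,H|^{-j_H}.$$
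So the $Z_H$ are asymptotically independent Poisson variables with means $1/|\mathrm{Aut}\,H|$.

If a type contains infinitely many such $H$, it contains the paths or the cycles of all orders in an infinite arithmetic progression. The sum of their means diverges, so whp this type occurs at least $t$ times. The remaining types involve only finitely many $H$. Thus the truncated counts converge jointly in distribution, which proves the MSO limit law.

### Failure of the MSO law for $R\ge3$

We define the parity of $n$, in the spirit of Courcelle's observation [5] that spanning structure lets MSO count modulo a constant.

By (1), $g_s\le e^ss^{\lfloor Rs/2\rfloor}$. By (3), the probability that some union of components of $G$ has exactly $s\ge2$ vertices is at most
$$\binom nsg_s(C_0p)^{\lfloor Rs/2\rfloor}\le K^s(s/n)^{\lfloor Rs/2\rfloor-s}\le\big(K(s/n)^{1/3}\big)^s,$$
where $K=K(R)$. With $\varepsilon=(2K)^{-3}$, the sum over $2\le s\le\varepsilon n$ tends to 0 by dominated convergence. So whp there is at most one isolated vertex, and all other components have more than $\varepsilon n$ vertices. In particular, there are at most $L=\lceil1/\varepsilon\rceil+1$ components.

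Consider the statement: *there is a set $F$ of edges such that the number of vertices of even $F$-degree is even and at most $L$.*

It is false for odd $n$, by the handshake lemma. It is true for even $n$ when there are at most $L$ components. Indeed, in each component pair up all vertices but at most one, join the pairs by paths, and add the paths modulo 2.

The statement is existential MSO on $\mathcal G$. Quantify over vertex sets $Z_i,Y_i$ for $1\le i\le R^2+1$. Let $F$ consist of the edges $uv$ with $u\in Z_i\cap Y_j$ and $v\in Z_j\cap Y_i$ for some $i,j$. Every edge set $F$ arises in this way: let the $Z_i$ be the classes of a proper colouring of the square of the graph, and let $Y_j$ be the set of vertices with an $F$-neighbour in $Z_j$. The rest of the statement is first-order, because $R$ and $L$ are constants.

So the MSO limit law fails for $G$, and by Theorem 1 also for $U$. ∎

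## 5. Theorem 3 for $\beta=0$ and $\beta=1$

By Theorem 1, it suffices from now on to consider $G$. To prove a zero-one law, we show that each axiom of a complete theory holds whp.

### The case $\beta=1$

Here $p=n^{-o(1)}$. Fix disjoint vertex sets $I,J$ with $|I|+|J|=k$. A *witness* is a vertex outside $I\cup J$ that is adjacent to all of $I$ and none of $J$. Let $\mathcal A$ be the set of graphs with no witness, and put $L=4k(k+1)$.

A graph in $\mathcal A^{[L]}$ has at most $2L$ witnesses. For each $(k+1)$-tuple of distinct vertices outside $I\cup J$, use Lemma 5 to make them all witnesses. Summing over the tuples gives
$$n^{k+1-o(1)}\,\mathbb P(G\in\mathcal A)\le(2L)^{k+1}.$$
By a union bound, whp all $O(n^k)$ pairs $I,J$ have a witness. These are the extension axioms, which form a complete theory [6].

### The case $\beta=0$

For all fixed $k$ and $\ell\ge3$, the following hold whp.

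- **(a)** No subgraph on at most $k$ vertices has more edges than vertices.
- **(b)** All degrees are at least $k$.
- **(c)** There are more than $k$ cycles of length $\ell$.

By (2), the expected number of subgraphs violating (a) is $O(R^{k+1}/n)=o(1)$. By Lemma 4, some vertex has degree at most $R-4$ with probability at most $n(C_0p)^2=o(1)$. This gives (b).

For (c), let $\mathcal A$ be the set of graphs with at most $k$ cycles of length $\ell$. Let $Y$ count the $\ell$-cycles that share an edge with another $\ell$-cycle. The estimate for (a) gives $\mathbb EY=o(1)$. A graph in $\mathcal A^{[4\ell]}$ has at most $k+4\ell+Y$ cycles of length $\ell$. Summing Lemma 5 over all $\ell$-cycles $F$ on $[n]$ gives
$$\frac{(n)_\ell}{2\ell}(p/60)^\ell\,\mathbb P(G\in\mathcal A)\le k+4\ell+o(1).$$
Hence $\mathbb P(G\in\mathcal A)=O(R^{-\ell})=o(1)$.

The theory (a)–(c) is familiar from binomial random graphs [15], and we recall why it is complete. In a countable model, all degrees are infinite and each component has at most one cycle. A component is therefore determined up to isomorphism by the length of its cycle, or by having none. Each length occurs infinitely often.

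Long cycles provide arbitrarily many vertices in distinct components with no short cycles. By compactness, every countable model thus has a countable elementary extension with infinitely many tree components. All such extensions are isomorphic, so the theory is complete.

## 6. Counting extensions, and irrational exponents

From now on $0<\beta<1$ and $\alpha=1-\beta$, so that $p=n^{-\alpha+o(1)}$.

Let $B$ be a fixed finite graph, whose vertex set we also denote by $B$. Let $A\subseteq B$ be a set of *roots*. For $C\subseteq D\subseteq B$, let $e(D/C)$ count the edges inside $D$ that are not inside $C$. Put
$$\delta(D/C)=|D\setminus C|-\alpha\,e(D/C),\qquad\delta^*(B/A)=\max_{A\subseteq C\subseteq B}\delta(B/C).$$
Note that $\delta(B/A)=\delta(B/C)+\delta(C/A)$ for $A\subseteq C\subseteq B$. Call $(A,B)$ *safe* if $\delta(C/A)>0$ whenever $A\subsetneq C\subseteq B$.

An *extension* of an injection $\varphi:A\to[n]$ is an injection $B\to[n]$ that extends $\varphi$ and maps every edge not inside $A$ to an edge of $G$. Let $X(\varphi)$ be the number of extensions. Put
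$$\nu=|B\setminus A|,\qquad\kappa=e(B/A),\qquad\mu=n^\nu p^\kappa=n^{\delta(B/A)+o(1)}.$$
The next result is the analogue for $G$ of Spencer's theorem [16] for binomial random graphs.

**Proposition 6.** *Fix $\varepsilon\in(0,1)$. With probability $1-n^{-\omega(1)}$, the following hold for all $\varphi$.*

1. *$X(\varphi)\le n^{\delta^*(B/A)+\varepsilon}$.*
2. *If $(A,B)$ is safe, then $|X(\varphi)-\mu|\le\varepsilon\mu$.*

*Proof.* We may assume $A\ne B$. By a union bound, we may fix $\varphi$ and write $X=X(\varphi)$. Put $t=\lceil\ln^2n\rceil$. Let $\mathcal R$ be the set of graphs in $\mathcal G$ with minimum degree at least $R-\ln n$. By Lemma 4, $\mathbb P(G\notin\mathcal R)=n^{-\omega(1)}$.

*Upper bounds.* We claim that, uniformly for $|F|\le n$,
$$\mathbb P(G\in\mathcal R,\ F\subseteq G)\le\big((1+o(1))p\big)^{|F|}.\tag{5}$$
Fix $uv\in F$. A graph in this event has $(1-o(1))Rn$ ordered edges $(a,b)$ that are not in $F$ and avoid $N(u)\cup N(v)$. Replace $uv,ab$ by $ua,vb$. The result lies in $\mathcal R$ and contains $F\setminus\{uv\}$. Each result arises in at most $R^2$ ways, so (5) follows by induction.

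Expand $X^t$ as a sum over $t$-tuples of injections, chosen in order. For each injection, let $C\supseteq A$ be the set of vertices that it maps into $\varphi(A)$ or into an earlier image. Given $C$, there are at most $(t\nu)^{|C\setminus A|}n^{|B\setminus C|}$ choices, and each requires at least $e(B/C)$ new edges. By (5),
$$\mathbb E[X^t\mathbf 1_{\mathcal R}]\le\Big((1+o(1))\sum_{A\subseteq C\subseteq B}(t\nu)^{|C\setminus A|}\,n^{|B\setminus C|}\,p^{e(B/C)}\Big)^t.$$
The summand for $C$ is $n^{\delta(B/C)+o(1)}$, so the sum is $n^{\delta^*(B/A)+o(1)}$. In the safe case the term $C=A$ dominates, and the sum is $(1+o(1))\mu$. Markov's inequality now gives part 1 and the upper bound in part 2.

*Lower bound.* Let $(A,B)$ be safe. Then $\delta^*(B/C)<\delta(B/A)$ whenever $A\subsetneq C\subseteq B$. Also, a path of length three rooted at its ends has
$$\delta^*=\max(2-3\alpha,\,1-2\alpha,\,0)<2-2\alpha.$$
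So by part 1 there is an $\eta>0$ such that, with probability $1-n^{-\omega(1)}$, the graph $G$ is *typical* in the following sense:

- it lies in $\mathcal R$;
- for $A\subsetneq C\subseteq B$, every injection $C\to[n]$ has at most $n^{\delta(B/A)-\eta}$ extensions to $B$;
- any two vertices are joined by at most $R^2n^{-\eta}$ paths of length three.

Let $\mathcal A$ be the set of typical graphs with $X<(1-\varepsilon)\mu$, and put $L=4t\kappa$. We must show that $\mathbb P(G\in\mathcal A)=n^{-\omega(1)}$.

First we show that, for large $n$,
$$X\le(1-\varepsilon/2)\mu\quad\text{on }\mathcal A^{[L]}.\tag{6}$$
Let $H'$ differ from $H\in\mathcal A$ in at most $L$ pairs, and let $W$ be the set of their ends. Suppose $\psi$ is an extension of $\varphi$ in $H'$ but not in $H$. Then $C=A\cup\psi^{-1}(W)$ strictly contains $A$, and $\psi$ is an extension of $\psi|_C$ in $H$. So there are at most $2^\nu(2L)^\nu n^{\delta(B/A)-\eta}=o(\mu)$ such $\psi$. This proves (6).

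Next choose $t$ injections $B\to[n]$ that extend $\varphi$ and map $B\setminus A$ to pairwise disjoint sets. Let $F$ be the set of $t\kappa$ edges they require, and let $T$ be the union of their images. We claim the following sharp form of Lemma 5, uniformly in these choices:
$$\mathbb P(G\in\mathcal A^{[L]},\ F\subseteq G)\ge\big((1-o(1))p\big)^{t\kappa}\,\mathbb P(G\in\mathcal A).\tag{7}$$

Every graph in $\mathcal A^{[L]}$ has minimum degree $(1-o(1))R$. It also has $o(R^2)$ paths of length three between any two vertices, since each new edge lies on $O(R)$ of these paths. Suppose such a graph lacks $uv\in F$. Then there are $(1-o(1))R^2$ choices of distinct non-adjacent vertices $a\in N(u)\setminus T$ and $b\in N(v)\setminus T$. Replace $ua,vb$ by $uv,ab$. This preserves all degrees and changes no other pair inside $T$. Each result arises in at most $Rn$ ways.

Starting from $\mathcal A$, insert the edges of $F$ one at a time in this way, keeping unchanged the graphs that already contain the current edge. If $N_0$ graphs lack it and $N_1$ contain it, then the new family has size at least
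$$\max\big(N_1,(1-o(1))pN_0\big)\ge(1-o(1))p\,(N_0+N_1),$$
because $p\to0$. All these families lie in $\mathcal A^{[L]}$. This proves (7).

Finally, sum (7) over the $((1-o(1))n)^{t\nu}$ choices of the injections, and apply (6):
$$\big((1-o(1))\mu\big)^t\,\mathbb P(G\in\mathcal A)\le\mathbb E[X^t\mathbf 1_{\mathcal A^{[L]}}]\le\big((1-\varepsilon/2)\mu\big)^t.$$
Hence $\mathbb P(G\in\mathcal A)\le e^{-\Omega(t)}=n^{-\omega(1)}$. ∎

### Theorem 3 for irrational $\beta$

We use the following axiomatisation of the Shelah–Spencer theory.

**Theorem L** (Laskowski [11]). *Let $\alpha\in(0,1)$ be irrational. Let $\mathcal K_\alpha$ be the class of finite graphs $B$ such that $\delta(C/\emptyset)\ge0$ for all $C\subseteq B$. The following axioms form a complete theory.*

- *Every finite induced subgraph belongs to $\mathcal K_\alpha$.*
- *If $B\in\mathcal K_\alpha$, $A\subseteq B$, and $\delta(C/A)\ge0$ for all $A\subseteq C\subseteq B$, then every induced embedding of $B[A]$ extends to an induced embedding of $B$.*

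Each axiom of the first kind holds whp, by (2) and a first moment bound.

In an axiom of the second kind, $(A,B)$ is safe because $\alpha$ is irrational. So whp every $\varphi$ has at least $\mu/2$ extensions. Suppose an extension of an induced embedding of $B[A]$ is not induced. Then it is an extension for a graph $B'$ obtained from $B$ by adding one edge not inside $A$. We have
$$\delta(B'/A)=\delta(B/A)-\alpha,\qquad\delta(B'/C)\le\delta(B/C)<\delta(B/A)\quad(C\supsetneq A).$$
By Proposition 6(1), whp there are only $o(\mu)$ such extensions for every $\varphi$. Hence an induced extension exists. This completes the proof of Theorem 3(1). ∎

## 7. Rational exponents

Let $\alpha$ be rational and $p=\Theta(n^{-\alpha})$. Following the strategy of Shelah and Spencer [15], we represent arbitrary relations on small definable sets, and then speak about the size of a largest suitable set. Computability takes the place of quantitative estimates, in the spirit of Tyszkiewicz [17].

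### A rooted graph with $\delta=0$

Put $\gamma=1/\alpha-1>0$ and $r_i=\lfloor i\gamma\rfloor-\lfloor(i-1)\gamma\rfloor$. Choose $\nu$ such that $\gamma\nu$ is an integer and at least six of $r_1,\dots,r_\nu$ are positive.

Let $B$ be a cycle $c_1\cdots c_\nu$ with $r_i$ pendant vertices attached to $c_i$. Let the root set $A$ consist of the pendant vertices. There are $\nu+\gamma\nu=\nu/\alpha$ edges, so $\delta(B/A)=0$ and
$$\lambda_n:=n^\nu p^{\nu/\alpha}=\Theta(1).$$
An arc of $j<\nu$ cycle vertices has $j-1$ cycle edges and fewer than $j\gamma+1$ pendant edges, hence fewer than $j/\alpha$ edges in all. Splitting a proper subset of the cycle into maximal arcs gives
$$\delta(C/A)>0\quad\text{and}\quad\delta(B/C)<0\qquad(A\subsetneq C\subsetneq B).\tag{8}$$

Order the roots so that the first three are attached to distinct cycle vertices. The remaining roots are then attached to at least three distinct cycle vertices. We write an assignment of the roots as $(x,y,w,\bar z)$.

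Let $S$ be a vertex set, $\bar z$ a tuple of distinct vertices outside $S$, and $w\notin S\cup\bar z$. For distinct $x,y\in S$, let $X_{xy}(w)$ count the extensions of $(x,y,w,\bar z)$ whose cycle avoids $S$. We call these extensions *copies*.

**Lemma 7.** *Fix $k$. Whp, for all $S$ with $|S|\le k$, all $\bar z$, and all integers $j_{xy}\in[0,k]$, there is a $w$ such that $X_{xy}(w)=j_{xy}$ for all distinct $x,y\in S$.*

*Proof.* Fix nonnegative integers $m_{xy}$ with sum $M$. We show that whp, uniformly in $S$ and $\bar z$,
$$\frac1n\sum_w\prod_{x\ne y}\big(X_{xy}(w)\big)_{m_{xy}}=\lambda_n^M+o(1).\tag{9}$$
The sum counts choices of $w$ together with a list of $M$ distinct copies. Regard the union of $w$ and these copies as a graph rooted at $A^*=S\cup\bar z$.

*Lists with pairwise disjoint cycles.* These correspond to the extensions for a single rooted graph, and that graph is safe. Indeed, for $C\supsetneq A^*$, the number $\delta(C/A^*)$ equals $\mathbf 1_{w\in C}$ plus one term for each copy. Each term is nonnegative, by (8) and $\delta(B/A)=0$. If $w\notin C$, then $C$ meets some cycle, and the term of that copy is positive. This follows from (8) if $C$ contains only part of the cycle, and from the missing edge to $w$ otherwise.

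By Proposition 6(2), these lists number $(1+o(1))n\lambda_n^M$.

*Other lists.* Their unions $B'$ have boundedly many shapes, and each extension for a given shape comes from boundedly many lists. By Proposition 6(1), it suffices to prove that $\delta(B'/D)<1$ whenever $A^*\subseteq D\subseteq B'$.

Build $B'$ from $D$ by adding $w$, if it is absent, and then the copies one at a time. At each step, call a vertex or edge *old* if it lies inside $D$ or in an earlier copy, and *new* otherwise. By (8) and $\delta(B/A)=0$, each copy contributes at most 0 to $\delta(B'/D)$.

A copy with an old cycle vertex and a new edge contributes a negative amount. This follows from (8) if it also has a new cycle vertex, and is immediate otherwise. There are three cases.

- If $w\in D$, then $\delta(B'/D)\le0$.
- If $w\notin D$ and $D\ne A^*$, begin with a copy whose cycle meets $D$. Its edge to $w$ is new, so $\delta(B'/D)<1$.
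- If $D=A^*$, take the first copy whose cycle meets an earlier cycle. It suffices to show that this copy has a new edge. Suppose it has none. The earlier cycles are disjoint, so its cycle coincides with one of them, and all its edges belong to that earlier copy. The edges to $\bar z$ force the two parametrisations of the cycle to agree at three vertices, hence everywhere. The edges to $S$ then force the same $x$ and $y$. So the two copies are equal, a contradiction.

This proves (9). By diagonalisation, there are events of probability $1-o(1)$ on which (9) holds for every fixed array $(m_{xy})$.

Suppose that, for infinitely many $n$, some graph in these events violates the lemma. Pass to a subsequence of counterexamples on which $|S|$ and $(j_{xy})$ are constant and $\lambda_n\to\lambda\in(0,\infty)$. Choose $w$ uniformly at random. By (9) and the method of moments, the $X_{xy}(w)$ converge to independent Poisson variables of mean $\lambda$. So they equal $(j_{xy})$ with positive limiting probability, a contradiction. ∎

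### Definable sets and relations

For an assignment $\bar t$ of the roots, let $Y(\bar t)$ be the set of vertices on the cycles of its extensions. Call such sets *basic*.

For a set $S$ and parameters $\bar s=(y_0,w,\bar z)$, define $\rho(S,\bar s)\subseteq S^2$ as follows. For $x\ne y$, it contains $(x,y)$ if $(x,y,w,\bar z)$ has an extension whose cycle avoids $S\cup\{y_0\}$. It contains $(x,x)$ if $(x,y_0,w,\bar z)$ has such an extension.

Basic sets are defined by one FO formula with parameters. So are the relations $\rho(S,\bar s)$, when $S$ is a basic set or a union of two basic sets.

Let $\mathcal P_k$ be the following property of a graph.

- Some basic set has size between $k$ and $\nu k^\nu$.
- For every $S$ with $|S|\le k+\nu k^\nu$, every binary relation on $S$ has the form $\rho(S,\bar s)$.

For fixed $k$, the property $\mathcal P_k$ holds whp. For the first condition, Lemma 7 with $|S|=2$ gives an assignment with exactly $k^\nu$ extensions, and its basic set has size between $k$ and $\nu k^\nu$. For the second, apply Lemma 7 to $S\cup\{y_0\}$ for any $y_0\notin S$.

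### A slowly alternating colouring of the integers

Fix an integer $K\ge2$ such that $n^\beta/K\le R(n)\le Kn^\beta$ for large $n$. We have shown that $\mathcal P_k$ holds whp for every sequence in this range. Hence its probability tends to 1 uniformly over the range.

Exhaustive search therefore computes a function $f$, with $f(k)\ge k$, such that for $n=f(k)$,
$$\mathbb P(G_{n,r}\in\mathcal P_k)\ge1-1/k\quad\text{for all integers }r\in[n^\beta/K,\,Kn^\beta].\tag{10}$$

Take a deterministic Turing machine, with a one-way infinite tape, that starts on blank input and runs forever in stages $i=1,2,\dots$. During stage $i$ it uses only states of colour $i\bmod2$. It marks the cells it visits. In stage $i$ it does the following:

1. It finds the number $\ell_i$ of cells visited before the stage.
2. It writes down $k_i=2^{2^{\ell_i}}$ and computes $n_i=f(k_i)$.
3. It runs for at least $n_i$ further steps.

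We have $\ell_i\to\infty$, so no configuration repeats. Stage $i$ therefore starts by step $2^{O(\ell_i)}$, which is less than $k_i$ for large $i$. Let $\chi(m)$ be the colour of the state in the $m$-th configuration. Then, for large $i$,
$$\chi(m)=i\bmod2\qquad\text{for all }k_i\le m\le n_i.\tag{11}$$

For $c\in\{0,1\}$ there is an FO sentence $\psi_c$, using only binary relation symbols, that has a model of size $m\ge1$ exactly when $\chi(m)=c$. It describes a linear order and the $m\times m$ table of the first $m$ configurations, and says that the last state has colour $c$. This is the standard encoding from the proof of Trakhtenbrot's theorem [12, Chapter 9].

### The sentence

Call a nonempty basic set $Y$ *$c$-certified* if some relations of the form $\rho(Y,\bar s)$ make it a model of $\psi_c$. This implies $\chi(|Y|)=c$. Call $Y$ *certified* if it is 0-certified or 1-certified.

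Say that a basic set $Y'$ *beats* $Y$ if some relation $\rho(Y\cup Y',\bar s)$ is the graph of a non-surjective injection $Y\to Y'$. This implies $|Y'|>|Y|$.

Let $\Phi$ be the FO sentence:

> There is a 1-certified set that is not beaten by any certified set.

Consider an $n$-vertex graph with property $\mathcal P_k$. The basic set supplied by $\mathcal P_k$ is certified, and it beats every basic set of size less than $k$. A certified set of maximum size is beaten by no certified set. So unbeaten certified sets exist, and all of them have size in $[k,n]$.

Now take $k=k_i$ and $n=n_i$ with $i$ large. By (11), such a graph satisfies $\Phi$ if and only if $i$ is odd. By (10), the probability that $G_{n_i,R(n_i)}$ satisfies $\Phi$ tends to 1 along odd $i$ and to 0 along even $i$. By Theorem 1, the same holds in the unlabelled model. This proves Theorem 3(2). ∎

## References

1. B. Bollobás, The asymptotic number of unlabelled regular graphs, *J. London Math. Soc.* 26 (1982), 201–206.
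2. B. Bollobás, *Random Graphs*, 2nd ed., Cambridge University Press, 2001.
3. L. Brick, P. Gao and A. Southwell, The threshold of symmetry in random graphs with specified degree sequences, arXiv:2004.01794.
4. K. J. Compton, A logical approach to asymptotic combinatorics II: monadic second-order properties, *J. Combin. Theory Ser. A* 50 (1989), 110–131.
5. B. Courcelle, The monadic second-order logic of graphs X: linear orderings, *Theoret. Comput. Sci.* 160 (1996), 87–143.
6. R. Fagin, Probabilities on finite models, *J. Symbolic Logic* 41 (1976), 50–58.
7. S. Haber and M. Krivelevich, The logic of random regular graphs, *J. Comb.* 1 (2010), 389–440.
8. J. H. Kim, B. Sudakov and V. H. Vu, On the asymmetry of random regular graphs and random graphs, *Random Structures Algorithms* 21 (2002), 216–224.
9. V. Koponen, Random graphs with bounded maximum degree: asymptotic structure and a logical limit law, *Discrete Math. Theor. Comput. Sci.* 14:2 (2012), 229–254; arXiv:1204.2446.
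10. A. Larrauri and G. Perarnau, First order logic of sparse graphs with given degree sequences, arXiv:2405.14836.
11. M. C. Laskowski, A simpler axiomatization of the Shelah–Spencer almost sure theories, *Israel J. Math.* 161 (2007), 157–186.
12. L. Libkin, *Elements of Finite Model Theory*, Springer, 2004.
13. J. F. Lynch, Convergence law for random graphs with specified degree sequence, *ACM Trans. Comput. Log.* 6 (2005), 727–748.
14. B. D. McKay and N. C. Wormald, Automorphisms of random graphs with specified vertices, *Combinatorica* 4 (1984), 325–338.
15. S. Shelah and J. Spencer, Zero-one laws for sparse random graphs, *J. Amer. Math. Soc.* 1 (1988), 97–115.
16. J. Spencer, Counting extensions, *J. Combin. Theory Ser. A* 55 (1990), 247–255.
17. J. Tyszkiewicz, On asymptotic probabilities of monadic second order properties, *Computer Science Logic (CSL '92)*, Lecture Notes in Comput. Sci. 702, Springer, 1993.
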